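\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Statistical and thermodynamical entropies of a black hole:\\[2mm]
an exact relation in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the entropies that a quantum scalar field contributes to a
stationary non-extreme black hole in a cavity. We prove that the Pauli-Villars
regularized brick wall entropy tends to the conical entropy when the wall is
removed. This holds in any dimension, with or without rotation, and at any
temperature. No WKB approximation is made, and all UV-finite terms are
included. For a wall at distance $\eps$ from the horizon $\Sigma$ the leading
correction is $-\pi\int_\Sigma\langle\phi^2\rangle/\ln(1/\eps)$. It determines
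the Wald term, so the one-loop thermodynamical entropy is expressed through the
normal mode spectrum for any coupling to curvature.
\end{abstract}
\begin{center}
{\it PACS number(s): 04.70.Dy, 04.62.+v, 11.10.Gh}
\end{center}
\newpage

The entropy that Bekenstein ascribed to a black hole, and whose normalization
was fixed by Hawking \cite{BH}, is a thermodynamical notion. Whether it also
counts states is a question that can be posed sharply for the part of it
produced by a quantum field. That part has been defined in four ways.

The statistical-mechanical entropy $S_{SM}$ of 't~Hooft \cite{tH} belongs to a
gas of quanta kept at a proper distance $\eps$ from the horizon by a ``brick
wall''. The entanglement entropy $S_{ent}$ is usually computed by continuation
in the number of replicas \cite{ent}. The conical entropy $S_{con}$ measures the
response of the Euclidean effective action to a change of the period $\beta$ at
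fixed local geometry \cite{con}. The thermodynamical entropy $S_{TD}$ measures
the response of the equilibrium free energy when the geometry is allowed to
follow the temperature.

Demers, Lafrance and Myers \cite{DLM} found that Pauli-Villars (PV) regulators
allow the wall to be removed, and obtained the UV divergences of $S_{SM}$ by the
WKB method. Solodukhin \cite{S96} reached the finite terms for a massless
minimally coupled field in two dimensions. With the same method and large
regulator masses, he showed that $S_{SM}$ equals the one-loop part of $S_{TD}$
up to a numerical constant. He conjectured that all four entropies agree for
minimal matter, and left open both higher dimensions and non-minimal coupling.

Fursaev \cite{F97} later matched the divergent parts of the canonical and
Euclidean free energies on general static backgrounds, and put forward the
hypothesis that the complete regularized functionals coincide. Formal arguments
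and solvable examples support it \cite{F97,FF}. For rotating holes the divergent
terms were matched in \cite{rot}. There the Euclidean operator is complex, which
was regarded as an obstacle even to defining its determinant \cite{F01}. Finite
terms have been compared for de Sitter space \cite{ADLS}, and for the static BTZ
and Nariai geometries by Law and Parmentier \cite{LP}. They subtract a Rindler
density of levels and propose the same rule for all static spherically symmetric
holes. The general equality has also been questioned \cite{Dia}. We know of no
proof that covers the finite terms even for the four-dimensional Schwarzschild
hole.

For non-minimal coupling, $S_{TD}$ is known to contain an extra Wald term
\cite{Q}. It is usually added to the statistical entropy by hand, or sought in a
modified boundary condition at the horizon \cite{Snm}.

In this note we prove the equality, finite terms included, for a scalar field
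near a static or rotating hole in any dimension $d\ge2$. We also find the
leading correction due to the wall, and show that it encodes the Wald term.

Let the exterior of the hole, in coordinates rotating with the horizon, have the
metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+v^idt)(dx^j+v^jdt)\,.
\label{metric}
\end{equation}
The coefficients are smooth and independent of $t$. The point $x$ runs over a
compact connected manifold ${\cal B}$, whose boundary consists of the
bifurcation surface $\Sigma$ and the cavity wall $\Gamma$ (possibly empty). We
require $N>|v|$ away from $\Sigma$, so that $\partial_t$ is timelike there. In a
collar $0\le\rho\le\rho_0$ of $\Sigma$ we take the usual form of a regular
horizon,
\begin{equation}
h=d\rho^2+\gamma_{ab}dy^ady^b\,,\quad N=\kappa\rho\,(1+\rho^2N_1)\,,\quad
v=\rho^3v_1\partial_\rho+\rho^2v_1^a\partial_a\,.
\label{collar}
\end{equation}
Here $\gamma_{ab},N_1,v_1,v_1^a$ are smooth functions of $(\rho^2,y)$, and
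$\kappa=2\pi/\beta_H>0$ is constant. No further symmetry and no field equations
are assumed. The class contains the metrics of \cite{S96}, the Schwarzschild
hole, and the non-extreme Kerr-Newman hole with $\Gamma$ inside the
speed-of-light surface.

The field obeys $(-\nabla^2+\xi R+m^2)\phi=0$ and vanishes on $\Gamma$. Put
$d\nu=N\sqrt h\,d^{d-1}x$ and ${\cal H}=L^2({\cal B},d\nu)$, and introduce the
Hermitian forms
\begin{gather}
a_\lambda(f)=\int\Big(|\nabla f|_h^2-N^{-2}|v\cdot\partial f|^2
+(\xi R+\lambda)|f|^2\Big)d\nu\,,\nonumber\\
b(f)=\int N^{-2}|f|^2d\nu\,,\qquad
p(f)=2\int N^{-2}\Im(\bar f\,v\cdot\partial f)\,d\nu\,.
\label{forms}
\end{gather}
A mode $\phi=e^{-i\omega t}f(x)$ is a null vector of
$a_{m^2}-\omega p-\omega^2b$. We assume that the field is stable:
\begin{equation}
a_{m^2}(f)\ge C^{-1}\int(|\nabla f|_h^2+|f|^2)\,d\nu
\qquad\text{if } f|_\Gamma=0\,.
\label{stable}
\end{equation}
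Since $\sup|v|/N<1$, this is automatic if $\xi R+m^2\ge0$ and
$\Gamma\neq\emptyset$. It implies $|p|\le C\sqrt{a_\lambda b}$ for
$\lambda\ge m^2$. Constants $C$ may depend on the geometry and on the masses.

The regulators have the same $\xi$, masses $m_j\ge m$ and weights $c_j$. With
$m_0=m$ and $c_0=1$ they satisfy
\begin{equation}
\sum_jc_jm_j^{2l}=0\,,\qquad l=0,\dots,K-1\,,\qquad K>d/2\,.
\label{PV}
\end{equation}
The schemes of \cite{S96} ($d=2$, $K=2$) and \cite{DLM} ($d=4$, $K=3$) are
examples. Let $\omega_{jr}$ be the exact positive frequencies of the $j$-th field
with a Dirichlet wall at $\rho=\eps$. The brick wall free energy and entropy are
\begin{equation}
\beta F_\eps=\sum_jc_j\sum_r\ln(1-e^{-\beta\omega_{jr}})\,,\qquad
S_\eps=\beta^2\partial_\beta F_\eps\,.
\label{F}
\end{equation}

Denote by $W(\beta)$ the regularized Euclidean effective action with period
$\beta$ and no brick wall, and put $S_{con}=(\beta\partial_\beta-1)W$. Denote by
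$\Phi=\langle\phi^2\rangle$ the regularized average at $\beta=\beta_H$. Both $W$
and $\Phi$ are defined precisely below. Our first result is that, for every
$\beta>0$ and every choice of regulators (\ref{PV}),
\begin{equation}
\lim_{\eps\to0}F_\eps(\beta)=\frac{W(\beta)}{\beta}-E_0\,,\qquad
S_{SM}\equiv\lim_{\eps\to0}S_\eps=S_{con}\,,
\label{main}
\end{equation}
where $E_0=\lim_{\beta\to\infty}W/\beta$. The second is that, with
$\ell=\ln(\rho_0/\eps)$,
\begin{equation}
S_\eps(\beta)=S_{con}(\beta)-\frac{\pi}{\ell}\int_\Sigma\Phi+o(1/\ell)\,.
\label{rate}
\end{equation}
Together with the first law, they give for an equilibrium hole and any $\xi$
\begin{equation}
S_{TD}=S_{cl}+\lim_{\eps\to0}\Big[S_\eps+4\xi\ell\,
\big(S_\eps-S_{\eps^2/\rho_0}\big)\Big]_{\beta=\beta_H}\,,
\label{final}
\end{equation}
where $S_{cl}$ is the entropy coming from the classical action.

\medskip
We begin on the thermodynamical side, with the definition of $W$. The
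substitution $t=-i\tau$ gives the complex metric
\begin{equation}
g=N^2d\tau^2+h_{ij}(dx^i-iv^id\tau)(dx^j-iv^jd\tau)\,,\qquad
\tau\sim\tau+\beta\,,
\label{eucl}
\end{equation}
with real volume element $d\tau\,d\nu$. Treating $\rho$ and
$\theta=2\pi\tau/\beta$ as polar coordinates, we obtain a compact manifold $M$
that does not depend on $\beta$. By (\ref{collar}), $g$ is smooth on $M$ when
$\beta=\beta_H$. For other $\beta$, it and its inverse are bounded. As in
G\'erard's construction of the Hartle-Hawking state \cite{Ger}, we define the
wave operator by means of the forms
\begin{equation}
{\sf A}(u)=\int_M\sqrt g\,(g^{\mu\nu}\partial_\mu\bar u\,\partial_\nu u
+\xi R|u|^2)\,,\qquad {\sf B}(u)=\int_M\sqrt g\,|u|^2
\label{AB}
\end{equation}
on the Sobolev space $H^1_0(M)$. For $\lambda\ge m^2$ the real part of
${\sf A}+\lambda{\sf B}$ is coercive, by (\ref{stable}), so the resolvent
$G(\lambda)=({\sf A}+\lambda{\sf B})^{-1}{\sf B}$ exists. Since $\Sigma$ has
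codimension two, functions vanishing near it are dense in $H^1_0(M)$. Thus we are
using the Friedrichs extension, with no delta function in $R$ at the tip of the
cone (compare \cite{HN}).

We need one fact about such forms. Let $J$ be the embedding of a Hilbert space
${\cal V}$ in an $L^2$ space, with finite Schatten norm $\|J\|_{2s}$. Let $q$ be
a bounded form on ${\cal V}$ with $|q(f)|\ge c_*\|f\|_{\cal V}^2$. For a closed
subspace $X\subset{\cal V}$, define $G_Xf$ as the $u\in X$ that satisfies
$q(f',u)=(f',f)$ for all $f'\in X$. Then
\begin{equation}
\|G_X\|_s\le\|J\|_{2s}^2/c_*\,,\qquad
\|G_{X_n}-G_X\|_s\to0\quad\text{if } X_n\uparrow X\,,
\label{lemma}
\end{equation}
where $X_n\uparrow X$ means that the $X_n$ increase and their union is dense in
$X$. Indeed, the Lax-Milgram lemma gives $G_X=JT_XJ^*$ with $\|T_X\|\le1/c_*$. If
$u$ and $u_n$ are the solutions in $X$ and $X_n$, then $q(f',u-u_n)=0$ for
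$f'\in X_n$. This implies C\'ea's inequality
\begin{equation}
\|u-u_n\|_{\cal V}\le(\|q\|/c_*)\,{\rm dist}(u,X_n)\,,
\label{cea}
\end{equation}
so $T_{X_n}\to T_X$ strongly. Approximating $J^*$ by operators of finite rank, we
get $T_{X_n}J^*\to T_XJ^*$ in $\|\cdot\|_{2s}$. H\"older's inequality for
Schatten norms \cite{Simon} now gives (\ref{lemma}).

By Weyl's law, the embedding $H_0^1(M)\subset L^2(M)$ has finite $\|J\|_{2s}$ for
$s>d/2$. Hence $G^K$ is of trace class. Taylor's formula and (\ref{PV}) give, for
any smooth $\varphi$,
\begin{equation}
\sum_jc_j\varphi(m_j^2)=\int_{m^2}^\infty P(\lambda)\varphi^{(K)}(\lambda)\,d\lambda\,,
\qquad P(\lambda)=\sum_jc_j\frac{(m_j^2-\lambda)_+^{K-1}}{(K-1)!}\,,
\label{taylor}
\end{equation}
where $P$ has bounded support. Apply this to $\ln(\Lambda+\lambda)$ and sum over
the eigenvalues $\Lambda$ of $-\nabla^2+\xi R$. Lidskii's theorem \cite{Simon}
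gives the absolutely convergent expression
\begin{equation}
W=\frac12\sum_\Lambda\Big(\sum_jc_j\ln(\Lambda+m_j^2)\Big)
=\frac{(-1)^{K-1}(K-1)!}{2}\int P(\lambda)\Tr G(\lambda)^K\,d\lambda\,.
\label{W}
\end{equation}

To exhibit the dependence on $\beta$, expand in modes $e^{ik\tau}f(x)$ with
$k=2\pi n/\beta$. On such a mode ${\sf A}+\lambda{\sf B}$ is $\beta$ times
\begin{equation}
q_k=a_\lambda+ikp+k^2b\,.
\label{qk}
\end{equation}
Its domain ${\cal V}_k$ is the completion of the smooth functions vanishing near
$\partial{\cal B}$ in the norm $\|f\|_k^2=a_{m^2}(f)+|k|^2b(f)$. For $k\ne0$ all
these norms are equivalent. Let $J_k$ embed ${\cal V}_k$ in ${\cal H}$, and put
$\zeta_s(|k|)=\|J_k\|_{2s}^{2s}$. This function is non-increasing, by the minimax
principle. The sum $\sum_{n\ge0}\zeta_s(n\kappa)$ is finite for $s>d/2$, because
the spaces ${\cal V}_{n\kappa}$ add up to $H_0^1(M)$. Hence $\zeta_s$ is bounded
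and integrable on $[0,\infty)$.

The form (\ref{qk}) remains coercive for complex $k=|k|e^{i\alpha}$ with
$|\alpha|<\pi/2$, since the rotation term drops out of
\begin{equation}
\Re\,[e^{-i\alpha}q_k(f)]=\cos\alpha\,\big[a_\lambda(f)+|k|^2b(f)\big]
\ge\cos\alpha\,\|f\|_k^2\,.
\label{coer}
\end{equation}
For a closed subspace $X\subset{\cal V}_k$ we may therefore define
\begin{equation}
w_X(k)=(-1)^{K-1}(K-1)!\int P(\lambda)\Tr G_X(k,\lambda)^K\,d\lambda\,.
\label{w}
\end{equation}
It is holomorphic for $\Re k>0$, and (\ref{lemma}) gives a bound independent of
$X$:
\begin{equation}
|w_X(k)|\le C\,\zeta_K(|k|)/\cos^K\!\alpha\,.
\label{bound}
\end{equation}
All our subspaces will be closed under complex conjugation. Then $q_{-k}$ is the
transpose of $q_k$, so $w_X(-k)=w_X(k)$. Put
\begin{equation}
W_X(\beta)=\frac12w_X(0)+\sum_{n\ge1}w_X(2\pi n/\beta)\,,\qquad
E_X=\frac1{2\pi}\int_0^\infty w_X(k)\,dk\,.
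\label{WX}
\end{equation}
We omit the subscript when $X$ is the whole of ${\cal V}_k$. In that case the
first expression is (\ref{W}). Moreover, $W/\beta$ is a Riemann sum for $E$
dominated by $C\zeta_K$, so $E_0$ exists and equals $E$.

By (\ref{bound}), $W$ is holomorphic for $\Re\beta>0$ and bounded there by
$C(1+|\beta|)(|\beta|/\Re\beta)^K$. Carlson's theorem then shows that
$W(n\beta_H)$ is the only continuation of the replica actions, $n=1,2,\dots$,
that is holomorphic and polynomially bounded for $\Re n\ge1$. The replica entropy
$S_{ent}=\partial_n[W(n\beta_H)-nW(\beta_H)]_{n=1}$ is thus unambiguous, and it
equals $S_{con}(\beta_H)$.

\medskip
Next we relate $S_{con}$ to the first law. The answer is the expected one
\cite{Q}, but we need it with finite terms and for a complex metric. At
$\beta=\beta_H$, let $\Delta(x,x')$ and $\Delta'(x,x')$ be the kernels of
$\sum c_jG(m_j^2)$ and $\sum c_jm_j^2G(m_j^2)$. By (\ref{taylor}),
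\begin{equation}
\Delta=(-1)^KK!\int P(\lambda)\,G(\lambda)^{K+1}d\lambda\,,
\label{Delta}
\end{equation}
and $\Delta'$ is a similar integral of $G^K$ and $G^{K+1}$. The Dirichlet problem
is strongly elliptic, so $G$ and its transpose gain two derivatives \cite{LM}.
Hence $G^{K+1}$ maps the dual of $H^{K+l}$ into $H^{K+2-l}$ for $l=0,1,2$, and
$G^K$ maps the dual of $H^K$ into $H^K$. Since $H^{K+l}\subset C^l$, the kernel
$\Delta$ is $C^2$ and $\Delta'$ is continuous, up to the boundary. Define
\[
\Phi=\Delta(x,x)\,,\qquad
\Phi_{\mu\nu}=\partial_{(\mu}\partial'_{\nu)}\Delta|_{x'=x}\,,\qquad
\Psi=\Delta'(x,x)\,.
\]
Both $\Phi$ and $\nabla\Phi$ vanish on $\Gamma$.

Let the coefficients of (\ref{AB}) depend differentiably, in the supremum norm,
on a parameter, and denote the derivative by a dot. The variation need not be
smooth at $\Sigma$. Then $G$ is differentiable in $\|\cdot\|_K$, and cyclicity of
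the trace gives
\[
(-1)^{K-1}(K-1)!\,(\Tr G^K)^{\displaystyle\cdot}
=\Tr\partial_\lambda^K\big[({\sf A}+\lambda{\sf B})^{-1}
(\dot{\sf A}+\lambda\dot{\sf B})\big]\,.
\]
Insert this in (\ref{W}), use (\ref{taylor}), and evaluate the traces with the
continuous kernels just found:
\begin{gather}
\dot W=\frac12\int_M\sqrt g\,\big(-T_0^{\mu\nu}\dot g_{\mu\nu}
+\xi\Phi\dot R\big)\,,\label{var}\\
T_0^{\mu\nu}=\Phi^{\mu\nu}-\tfrac12g^{\mu\nu}
(\Phi^\alpha{}_\alpha+\xi R\Phi+\Psi)\,.\nonumber
\end{gather}

We use (\ref{var}) twice. First change $\beta$ at fixed $N,v,h$. This leaves $R$
unchanged, and at fixed $\theta$ it gives
$\beta\partial_\beta g_{\mu\nu}=e_{\mu\nu}\equiv2\chi_{(\mu}\partial_{\nu)}\tau$,
where $\chi=\partial_\tau$. This tensor is bounded, so
\begin{equation}
\beta\partial_\beta W=-\frac12\int_M\sqrt g\;T_0^{\mu\nu}e_{\mu\nu}\,.
\label{cone}
\end{equation}
Now take a smooth family of holes of the form (\ref{metric}), (\ref{collar}),
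each at its own $\beta=\beta_H$. The variation $\dot g$ at fixed $\theta$ is
smooth on $M$, and we can integrate $\Phi\dot R$ by parts. This gives
$\dot W=-\frac12\int\sqrt g\,T^{\mu\nu}\dot g_{\mu\nu}$, with the regularized
stress tensor
\[
T^{\mu\nu}=T_0^{\mu\nu}+\xi U^{\mu\nu}\,,\qquad
U^{\mu\nu}=(R^{\mu\nu}-\nabla^\mu\nabla^\nu+g^{\mu\nu}\nabla^2)\Phi\,.
\]
Here $\dot g=\delta g+(\dot\beta/\beta)\,e$, where $\delta g$ is the variation of
$N,v,h$ at fixed $\tau$. Killing's equation and $\chi\cdot\nabla\Phi=0$ imply
\[
U^{\mu\nu}\chi_\nu=\nabla_\nu\big(\Phi\nabla^\mu\chi^\nu+\chi^\mu\nabla^\nu\Phi
-\chi^\nu\nabla^\mu\Phi\big)\,.
\]
The integral of the $\tau$ component receives nothing from $\Gamma$. Near
$\Sigma$ we have $\nabla^\tau\chi^\rho=-1/\rho+O(\rho)$ and
$\sqrt g=\kappa\rho\sqrt\gamma\,(1+O(\rho^2))$. Hence
$\frac12\int\sqrt g\,U^{\mu\nu}e_{\mu\nu}=\beta_H\kappa\int_\Sigma\Phi$. With
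(\ref{cone}) we obtain
\begin{equation}
\dot W=\frac{\dot\beta}{\beta}\Big(W+S_{con}-2\pi\xi\int_\Sigma\Phi\Big)
-\frac12\int_M\sqrt g\;T^{\mu\nu}\delta g_{\mu\nu}\,.
\label{law}
\end{equation}

If $\delta g$ preserves the metric induced on the cavity wall, the classical
action obeys the known relation \cite{Wald}
\[
\dot W_{cl}=\frac{\dot\beta}{\beta}(W_{cl}+S_{cl})
+\int_M\sqrt g\;{\cal E}^{\mu\nu}\delta g_{\mu\nu}\,,
\]
where ${\cal E}^{\mu\nu}$ is its Euler-Lagrange derivative. In Einstein's theory,
for instance, the only surface term at $\Sigma$ is
$-\beta\dot\kappa A_\Sigma/8\pi G_N$, which gives $S_{cl}=A_\Sigma/4G_N$. An
equilibrium family is one that solves ${\cal E}^{\mu\nu}=\frac12T^{\mu\nu}$ with
these boundary data fixed. Along any such family the terms in $\delta g$ cancel,
and
\begin{equation}
S_{TD}\equiv\Big(\beta\frac d{d\beta}-1\Big)(W_{cl}+W)
=S_{cl}+S_{con}-2\pi\xi\int_\Sigma\Phi\,.
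\label{TD}
\end{equation}
All terms are evaluated on the quantum-corrected metric.

\medskip
We turn to the statistical-mechanical entropy. Let $X_\eps$ be the subspace of
functions that vanish for $\rho\le\eps$. It is closed in every ${\cal V}_k$, and
$X_\eps\uparrow{\cal V}_k$ as $\eps\to0$. We write $G_\eps,w_\eps,W_\eps,E_\eps$
for the corresponding quantities.

The mode equation is quadratic in $\omega$, so we first make it linear. On pairs
$z=(f,f')\in X_\eps\oplus L^2(\rho>\eps)$, take the energy norm and the
Klein-Gordon form,
\begin{equation}
\|z\|^2=a_\lambda(f)+b(f')\,,\qquad \sigma(z)=p(f)+2\Re b(f,f')\,.
\label{KG}
\end{equation}
A pair is an eigenvector of $\sigma$ with eigenvalue $1/\omega$ exactly when
$f'=\omega f$ and $f$ is a null vector of $a_\lambda-\omega p-\omega^2b$. The map
$(f,f')\mapsto(\bar f,-\bar f')$ reverses the sign of $\sigma$, so the
frequencies come in pairs $\pm\omega_r$. Furthermore,
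$|\sigma(z)|\le C\,b(f)^{1/2}\|z\|$. Hence $\sigma$ is compact, and the minimax
principle together with Weyl's law in the region $\rho>\eps$ gives
$\omega_r\ge C_\eps^{-1}r^{1/(d-1)}$. In particular the sums (\ref{F}) converge.

Now let $X\subset X_\eps$ have finite dimension, and restrict (\ref{KG}) to
$X\oplus X$. The form $\sigma$ is non-degenerate there, so there are $\dim X$
positive frequencies $\omega_r^X$. Taking a Schur complement in the matrix of
$\|\cdot\|^2-\omega\sigma$, and putting $\omega=-ik$, we find
\begin{equation}
\det(q_k|_X)=\det(b|_X)\prod_r\big(k^2+(\omega_r^X)^2\big)\,.
\label{det}
\end{equation}
For real $k$, equations (\ref{taylor}) and (\ref{w}) say that $w_X$ is the PV sum
of the logarithms of these positive determinants. The factor $\det(b|_X)$
expresses the difference between the canonical and covariant measures. It does
not depend on the mass, and it cancels because $\sum c_j=0$. Therefore
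\begin{equation}
w_X(k)=\sum_{j,r}c_j\ln\big(k^2+(\omega^X_{jr})^2\big)\,.
\label{wfin}
\end{equation}
Substitute this in (\ref{WX}), and use the product formula for $\sinh$ and
$\int_0^\infty\ln(1+\omega^2/k^2)dk=\pi\omega$. The result is
$W_X=\sum c_j\ln[2\sinh(\beta\omega^X_{jr}/2)]$ and
$E_X=\frac12\sum c_j\omega^X_{jr}$, that is,
\begin{equation}
\sum_{j,r}c_j\ln(1-e^{-\beta\omega^X_{jr}})=W_X(\beta)-\beta E_X\,.
\label{fin}
\end{equation}

Let $X\uparrow X_\eps$. By the minimax principle each $\omega^X_{jr}$ decreases
to $\omega_{jr}$, so for each $j$ the sum over $r$ on the left converges
monotonically. On the right, $w_X\to w_\eps$ by (\ref{lemma}), and (\ref{bound})
allows the limit to be taken under the sum and the integral. We obtain the exact
identity
\begin{equation}
\beta F_\eps=W_\eps(\beta)-\beta E_\eps\,,\qquad
S_\eps=(\beta\partial_\beta-1)W_\eps\,.
\label{exact}
\end{equation}
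The same argument with $X_\eps\uparrow{\cal V}_k$ gives $E_\eps\to E_0$ and
$W_\eps(\beta)\to W(\beta)$ for $\Re\beta>0$. The functions $W_\eps$ are
holomorphic and, by (\ref{bound}), locally bounded uniformly in $\eps$. By
Vitali's theorem their derivatives converge as well. This proves (\ref{main}).

The spectrum itself also has a limit. By (\ref{wfin}), the regularized number of
levels below $\omega>0$ equals $\pi^{-1}\Im w_X(+0+i\omega)$. The bound
(\ref{bound}) makes the $(K+1)$-fold primitives of the $w_X$ locally
equicontinuous up to the imaginary axis. Hence their boundary values converge as
distributions in both of the above limits, and
\begin{equation}
\sum_jc_j\,\#\{r:\omega_{jr}<\omega\}\ \longrightarrow\
\frac1\pi\Im w(+0+i\omega)\qquad(\eps\to0)\,.
\label{dos}
\end{equation}
So the density of levels is fixed by the Euclidean determinant, without
separation of variables and without the reference system used in \cite{LP}.

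\medskip
It remains to examine how the limit is approached. As stressed in \cite{S96}, the
wall must be removed before the regulators. In the opposite order the regulators
decouple and one is left with the divergent entropy studied in \cite{tH,FFZ}. We
now keep the masses fixed and prove (\ref{rate}).

The modes with $n\ge1$ converge like a power of $\eps$. To see this, let $\beta$
vary in a small complex disc about a positive value, so that $|k|$ and
$\cos\alpha$ are bounded below. For $u=G(k,\lambda)f$ with $\|f\|=1$, put
\[
I(r)=\int_{\rho<r}\big(|\nabla u|_h^2+|k|^2N^{-2}|u|^2\big)d\nu\le C\,.
\]
Let $\eta(\rho)$ equal $1$ for $\rho\le r$, vanish for $\rho\ge2r$, and be linear
in between. Every term of $q_k(\eta u,\eta u)-q_k(\eta^2u,u)$ contains
$\nabla\eta$, and $|\nabla\eta|\le C|k|/N$. So this difference is bounded by
$C[I(2r)-I(r)]$. Also $|q_k(\eta^2u,u)|=|(\eta^2u,f)|\le Cr\|\eta u\|_k$. With
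(\ref{coer}) we get
\begin{equation}
C^{-1}I(r)\le\|\eta u\|_k^2\le C\,[I(2r)-I(r)]+Cr^2\,.
\label{hole}
\end{equation}
Thus $I(r)\le\vartheta I(2r)+Cr^2$ with $\vartheta<1$. Iteration (the usual
hole-filling argument) gives $I(r)\le Cr^{2\delta}$ for some $\delta>0$.

For $r=\eps$ the function $u-\eta u$ lies in $X_\eps$. Hence (\ref{cea}) and
(\ref{hole}) give $\|G-G_\eps\|\le C\eps^\delta$, uniformly in $n$. Let $D'$ be
the direct sum of the operators $G-G_\eps$ over $n\ge1$. By (\ref{lemma}),
$\|D'\|_s$ is bounded for $d/2<s<K$, and
$\|D'\|_K\le\|D'\|^{1-s/K}\|D'\|_s^{s/K}$. These modes therefore contribute
$O(\eps^{\delta(1-s/K)})$ to $W_\eps-W$. By Cauchy's estimate the same holds for
the $\beta$-derivative.

The mode $n=0$ is slower. Here $G=(L_0+\lambda)^{-1}$, where $L_0$ is
self-adjoint. It is the restriction to $\theta$-independent functions of the
smooth real elliptic operator on $M$ built from $\Re g^{\mu\nu}$ at
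$\beta=\beta_H$. Put $D=G-G_\eps$. Since $G_\eps f$ is the
$a_\lambda$-orthogonal projection of $Gf$ onto $X_\eps$,
\begin{equation}
(f,Df)={\cal C}_\eps(Gf)\,,\qquad
{\cal C}_\eps(u)=\min_{f'\in X_\eps}a_\lambda(u-f')\,.
\label{cap}
\end{equation}
We need two estimates of this capacity, of a type familiar from eigenvalue
problems in domains with small holes \cite{holes}:
\begin{align}
{\cal C}_\eps(u)&=\frac\kappa\ell\int_\Sigma|u|^2+O(\ell^{-2})
&&\text{for fixed smooth }u\,,\label{cap1}\\
{\cal C}_\eps(u)&\le\frac C\ell\,\|u\|^2_{H^{1+\delta}(M)}
&&\text{for fixed }0<\delta<1\,.\label{cap2}
\end{align}

For (\ref{cap1}), take $\psi=u$ for $\rho\le\eps$, $\psi=u\ln(\rho_0/\rho)/\ell$
for $\eps\le\rho\le\rho_0$, and $\psi=0$ beyond. Then $u-\psi\in X_\eps$, so
${\cal C}_\eps(u)={\cal C}_\eps(\psi)$. In the middle region
\[
\nabla\psi=-\frac{u|_\Sigma}{\ell\rho}\nabla\rho
+O\Big(\frac{1+\ln(\rho_0/\rho)}{\ell}\Big)\,,\qquad
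d\nu=\kappa\rho\,(1+O(\rho^2))\,d\rho\,dA\,.
\]
It follows that $a_\lambda(\psi)$ equals the right side of (\ref{cap1}). For
$f\in X_\eps$, the singular term of $a_\lambda(f,\psi)$ is a total
$\rho$-derivative, equal to
$-(\kappa/\ell)\int u|_\Sigma\,\bar f(\rho_0,y)\,dA$. This term and all the
others are $O(\|f\|_0/\ell)$. Hence the projection of $\psi$ onto $X_\eps$ has
squared norm $O(\ell^{-2})$, which proves (\ref{cap1}).

For (\ref{cap2}), use the same trial function with $\rho_0$ replaced by
$\rho_1=\sqrt{\eps\rho_0}$ and $\ell$ by $\ell/2$. Then
\[
a_\lambda(\psi)\le C\int_{\rho<\rho_1}(|\nabla u|_h^2+|u|^2)\,d\nu
+\frac C\ell\,\sup_\rho\int_\Sigma|u(\rho,y)|^2\,.
\]
The supremum is at most $C\|u\|^2_{H^{1+\delta}}$, by the trace theorem in
codimension two. The first integral is at most a positive power of $\eps$ times
$C\|u\|^2_{H^{1+\delta}}$, by the Sobolev and H\"older inequalities. This proves
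(\ref{cap2}).

By elliptic regularity and interpolation \cite{LM},
$\|u\|_{H^{1+\delta}}\le C\|(L_0+\lambda)^{(1+\delta)/2}u\|$. So (\ref{cap}) and
(\ref{cap2}) give $0\le D\le(C/\ell)\,G^{1-\delta}$. Choose $\delta$ with
$K(1-\delta)>d/2$. Then $\|D\|_K\le C/\ell$, and
\[
\Tr G^K-\Tr(G-D)^K=K\Tr(G^{K-1}D)+O(\ell^{-2})\,.
\]
Let $u_r$ and $\Lambda_r$ be the normalized eigenfunctions and the eigenvalues of
$L_0$. The $u_r$ are smooth on $M$, and
\begin{equation}
\ell\,\Tr(G^{K-1}D)=\sum_r\frac{\ell\,{\cal C}_\eps(u_r)}{(\Lambda_r+\lambda)^{K+1}}
\ \longrightarrow\
\kappa\int_\Sigma\sum_r\frac{|u_r|^2}{(\Lambda_r+\lambda)^{K+1}}\,.
\label{tr}
\end{equation}
We used (\ref{cap1}) term by term. The passage to the limit, here and under the
$\lambda$-integral, is justified by the summable bound
$C(\Lambda_r+m^2)^{\delta-K}$ supplied by (\ref{cap2}).

By Mercer's theorem, the last sum in (\ref{tr}) is $\beta_H$ times the diagonal
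of the $\theta$-averaged kernel of $G^{K+1}$ on the regular manifold $M$. Points
of $\Sigma$ are fixed by rotations in $\theta$, so the averaging has no effect
there. Integrating over $\lambda$, and using (\ref{w}), (\ref{Delta}) and
$\kappa\beta_H=2\pi$, we find
$\ell\,[w_\eps(0)-w(0)]\to2\pi\int_\Sigma\Phi$. Altogether,
\begin{equation}
W_\eps(\beta)=W(\beta)+\frac\pi\ell\int_\Sigma\Phi+o(1/\ell)\,.
\label{Wrate}
\end{equation}
The contribution of the zero mode, including its remainder, is independent of
$\beta$. Applying $\beta\partial_\beta-1$ and using (\ref{exact}) therefore
proves (\ref{rate}).

Replacing $\eps$ by $\eps^2/\rho_0$ doubles $\ell$. So (\ref{rate}) gives
\[
4\xi\ell\,(S_\eps-S_{\eps^2/\rho_0})\ \longrightarrow\ -2\pi\xi\int_\Sigma\Phi\,,
\]
and with (\ref{main}) and (\ref{TD}) this proves (\ref{final}). Comparison of
(\ref{rate}) with (\ref{TD}) shows that, to leading order, the wall acts on the
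entropy as a Wald term with coupling $1/(2\ell)$.

The coefficient in (\ref{Wrate}) can be checked on a flat two-dimensional disc of
radius $L=\rho_0$. Up to a factor independent of the mass, the ratio of the
zero-mode determinants with and without the wall is
\[
K_0(m_j\eps)-I_0(m_j\eps)\frac{K_0(m_jL)}{I_0(m_jL)}=\ell+x_j+O(\eps^2\ell)\,,
\]
where $x_j=-\ln(m_jL/2)-\gamma_E-K_0(m_jL)/I_0(m_jL)$, and $x_j=0$ for a massless
field. The left side is also $2\pi$ times the Green function of the disc between
the centre and the circle $\rho=\eps$. Hence $\sum c_jx_j=2\pi\Phi|_\Sigma$, and
$\frac12\sum c_j\ln(\ell+x_j)$ reproduces (\ref{Wrate}). Double logarithms of this
kind were met in two dimensions and on product spaces in \cite{FFZ,DW}. For the
massless field of \cite{S96}, with regulator mass $\mu\gg1/L$, one has
$2\pi\Phi|_\Sigma=\ln(\mu L)+O(1)$. The correction is then small only if
$\ln(L/\eps)\gg\ln(\mu L)$, which is much stronger than $\mu\eps\ll1$.

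\medskip
To conclude, for a minimally coupled scalar field the entropies $S_{SM}$,
$S_{ent}$, $S_{con}$ and $S_{TD}-S_{cl}$ are equal, with no undetermined constant,
for every hole of the form (\ref{metric}), (\ref{collar}). Here $S_{ent}$ is
understood in the replica sense, and $S_{TD}$ refers to any equilibrium family
that exists. This establishes for scalars the conjecture of \cite{S96} and the
brick wall form of the hypothesis of \cite{F97}, and extends both to rotating
holes. For non-minimal coupling the first three entropies still agree, and the
fourth is obtained from the same Dirichlet spectra by (\ref{final}). These
identities hold for all values of the regulator masses, so any subtraction of UV
divergences leaves equal finite remainders. We have not treated fields with spin
or extreme horizons, and the statistical origin of $S_{cl}$ lies outside the
argument.

\end{document}
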